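\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qu}[thm]{Question}

\title{Linear cyclic codes with subexponentially many codewords of low weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been open since 1965 whether linear cyclic codes over a fixed finite field can be asymptotically good. We show that they can be good up to $o(n)$ dimensions. For every rate below $1$ there are $\delta>0$ and linear cyclic codes of that rate and of length $n\to\infty$ in which only $q^{o(n)}$ codewords have weight at most $\delta n$. These codes are list decodable from a constant fraction of errors with subexponential lists, and they contain asymptotically good linear subcodes and hopping cyclic subcodes of the same asymptotic rate. The characteristic must be a primitive root modulo infinitely many primes. This holds for all characteristics with at most two exceptions by a theorem of Heath-Brown, and for all of them by a recent preprint. The proof combines the polynomial Freiman--Ruzsa theorem, sharp thresholds for erasures, and restriction to curves. It does not remove the last $o(n)$ dimensions, so the original question remains open.
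\end{abstract}

\section{Introduction}

A sequence of codes over a fixed alphabet is {\it asymptotically good} if its rate and its relative minimum distance stay bounded away from zero. Assmus, Mattson and Turyn \cite{AMT} asked whether such a sequence can consist of linear cyclic codes; see \cite{MW,EKL} for the history and \cite{XF} for a recent statement. We give a positive answer when $o(n)$ dimensions may be discarded from a code of length $n$.

Let $\F_q$ be a field of characteristic $p$. For $c\in\F_q^n$, write $\wt(c)$ for the number of its non-zero coordinates and $\pi_i(c)$ for its $i$-th cyclic shift. A {\it linear cyclic code} is a subspace $C\subseteq\F_q^n$ closed under shifts, and its {\it rate} is $\dim C/n$. The {\it support} of a subspace is the set of coordinates at which it does not vanish identically. We study
$$\mathcal L(C,\delta)=|\{c\in C:\wt(c)\le\delta n\}|.$$
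The minimum distance of $C$ exceeds $\delta n$ exactly when $\mathcal L(C,\delta)=1$, while the trivial upper bound on $\mathcal L(C,\delta)$ is exponential in $n$.

\subsection{Known results}

\paragraph{Linear cyclic codes} Primitive binary BCH codes of fixed rate have distance of order $n/\log n$ \cite{Ber}. Assuming a variant of Artin's conjecture, Berlekamp and Justesen \cite{BJ} reached order $n/\sqrt{\log n}$ at rates below $1/2$. In the other direction, cyclic codes are bad if their lengths have bounded prime factors \cite{Berman} or if they are locally testable \cite{BSS}.

\paragraph{Weaker structure} Good codes are known among quasi-cyclic codes \cite{Kasami} and additive cyclic codes \cite{SWS}. They are also known among non-linear cyclic codes, which attain the Gilbert--Varshamov (GV) bound \cite{HLSY,NXY}. Zhang, Shangguan and Ge \cite{ZSG} exceeded that bound by a factor of order $n$. The arguments in \cite{HLSY,NXY,ZSG} start from the whole space and expurgate it, and linearity is lost along the way.

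\paragraph{Counting light codewords} Punctured binary Reed--Muller codes of constant rate are cyclic, and they have $\mathcal L(C,\delta)=2^{\Omega(n)}$ for every $\delta>0$, as one sees from the codewords supported on a subspace of constant codimension. We know of no earlier family of linear cyclic codes of constant rate for which $\mathcal L(C,\delta)$ was shown to be subexponential for some $\delta>0$.

\section{Main results}

\subsection{Linear cyclic codes}

Call a prime $p$ an {\it Artin prime} if it is a primitive root modulo infinitely many primes. Heath-Brown \cite{HB} proved that all primes, with at most two exceptions, are Artin primes. There are no exceptions under the generalized Riemann hypothesis \cite{Hooley}, and the recent preprint \cite{OpenAI} proves this unconditionally.

\begin{thm}\label{thm:main}
Suppose that the characteristic of $\F_q$ is an Artin prime. For every $R<1$ there are $\delta>0$ and a sequence of linear cyclic codes $C\subseteq\F_q^n$, with $n\to\infty$ and rate at least $R$, such that
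$$\mathcal L(C,\delta)=q^{o(n)}.$$
\end{thm}

The codes are given by explicit defining sets. Table \ref{table} compares them with earlier families.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\caption{Cyclic codes of constant rate}\label{table}
\centering
\begin{tabular}{|l|c|l|}
\hline
Family & Linear & Guarantee\\\hline
BCH codes \cite{Ber} & yes & distance $\Theta(n/\log n)$\\\hline
Concatenated cyclic codes \cite{BJ} & yes & distance $\Omega(n/\sqrt{\log n})$, conditionally\\\hline
Expurgated codes \cite{HLSY,NXY,ZSG} & no & distance $\Omega(n)$\\\hline
Theorem \ref{thm:main} & yes & all but $q^{o(n)}$ codewords have weight above $\delta n$\\\hline
\end{tabular}
\end{table}

\subsection{Parity checks on evasive sets}

Given a function $\varphi$ on $[0,1]$, call $T\subseteq\F_p^N$ {\it $\varphi$-evasive} if
$$|T\cap(v+W)|\le p^{N\varphi(\dim W/N)}$$
for every vector $v$ and every subspace $W$. When $\varphi(x)=\rho x+\eta$ we say {\it $(\rho,\eta)$-evasive}. This is a version, at the exponential scale, of the subspace-evasive sets of \cite{PR,DL}. The main tool behind Theorem \ref{thm:main} is the following result, which does not involve cyclic codes.

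\begin{thm}\label{thm:parity}
For every prime $p$ and every $\beta\in(0,1)$ there is $\ell_0$ with the following property. Let $T\subseteq\F_p^N$ be $(\rho,\eta)$-evasive with $0<\rho\le1/8$, and let $\ell_1,\ldots,\ell_m\ge\ell_0$ satisfy $\sum_j1/\ell_j\ge24\rho$. Then at most
$$p^{(\beta+\eta)N\ell_1\cdots\ell_m}$$
arrays of shape $\ell_1\times\cdots\times\ell_m$ with entries in $T$ sum to zero along every axis-parallel line.
\end{thm}

The parity checks need only remove an $O(\rho)$ fraction of the dimension, however small $\beta$ is. Evasiveness is essential: if $T$ is a subspace, the arrays retain the fraction $\prod_j(1-1/\ell_j)$ of its dimension.

\subsection{Sketch of the proofs and comparison with related works}

Theorem \ref{thm:main} is proved in four steps.
\begin{enumerate}
\item[Step 1.] Build a code $C_0$ in which every subcode of small support has negligible dimension.
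\item[Step 2.] Deduce that the light words of $C_0$ form an evasive set.
\item[Step 3.] Build a cyclic code $C$ whose words can be cut, along many families of curves, into arrays of words of $C_0$ with zero line sums. For each light word of $C$, some family makes all the entries light.
\item[Step 4.] Count these arrays by Theorem \ref{thm:parity}.
\end{enumerate}

Several ingredients have earlier sources. Expanding a code in an irreducible cyclic code is the idea of \cite{BJ}. The erasure estimate in Step 1 is the argument of \cite{KKMPSU}, in the form of \cite{KCP} that needs only large orbits. Step 2 uses random coordinates much as in \cite{KRSW}. In Step 3, the use of Lucas' theorem to keep the rate high comes from lifted codes \cite{GKS}. The proof of Theorem \ref{thm:parity} rests on the polynomial Freiman--Ruzsa theorem \cite{GGMT1,GGMT2}. It also uses iterated sums as in \cite{Hochman} and conditioning on random coordinates as in \cite{Mon}. Abbe, Sandon, Shashkov and Viazovska \cite{ASSV} applied the Freiman--Ruzsa theorem to Reed--Muller codes under independent random noise. Here the random variable is uniform on an unknown set of codewords, and no independence is available at the outset.

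Section \ref{sec:appl} gives applications and Section \ref{sec:pre} gathers tools. Theorems \ref{thm:parity} and \ref{thm:main} are proved in Sections \ref{sec:parity} and \ref{sec:main}. Section \ref{sec:con} lists open questions.

\section{Applications of the main results}\label{sec:appl}

In this section $C$ and $\delta$ are as in Theorem \ref{thm:main}, and $\mathcal L=\mathcal L(C,\delta)$.

\subsection{List decoding and good linear subcodes}

\begin{prop}
Every Hamming ball of radius $\delta n/2$ contains at most $q^{o(n)}$ words of $C$. Moreover, $C$ has a linear subcode of codimension $o(n)$ and minimum distance greater than $\delta n$.
\end{prop}

\begin{proof}
Two codewords in such a ball differ by a codeword of weight at most $\delta n$, so the ball contains at most $\mathcal L$ of them. Next, impose $\lceil\log_q\mathcal L\rceil$ independent uniformly random parity checks. The expected number of non-zero words of weight at most $\delta n$ that survive is at most $(\mathcal L-1)/\mathcal L<1$.
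\end{proof}

In particular, no argument that is insensitive to $o(n)$ additional parity checks can show that cyclic codes are bad.

\subsection{Hopping cyclic codes}

A {\it hopping cyclic code} \cite{NXY,ZSG} is a shift-invariant set in which every word has $n$ distinct shifts. The expurgation of \cite{HLSY,NXY,ZSG} can be carried out inside $C$ at no cost in rate.

\begin{prop}
If $R\ge3/4$ and $n$ is large, then $C$ contains a hopping cyclic code with minimum distance greater than $\delta n$ and at least $|C|/(2\mathcal L)$ words.
\end{prop}

\begin{proof}
For $0<i<n$, the linear map $c\mapsto c-\pi_i(c)$ sends $C$ to itself and has a kernel of size at most $q^{n/2}$. Hence at most $nq^{n/2}\mathcal L\le|C|/2$ codewords lie within distance $\delta n$ of one of their own non-trivial shifts. The others form at least $|C|/(2n)$ orbits of size $n$. Each orbit is within distance $\delta n$ of at most $\mathcal L$ orbits, itself included, so a greedy choice of orbits finishes the proof.
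\end{proof}

\section{Collection of some useful lemmas}\label{sec:pre}

\subsection{Entropy and the polynomial Freiman--Ruzsa theorem}

Random variables take finitely many values. Entropy $H$ and mutual information $I$ are taken to base $p$. For $X,Y$ in a finite $\F_p$-vector space, put $d[X;Y]=H(X'-Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent copies.

\begin{lem}[{\cite[Theorem 1.3]{GGMT2}}]\label{lem:pfr}
For any such $X,Y$ there is a subspace $L$ with $d[X;U_L]=O_p(d[X;Y])$, where $U_L$ is uniform on $L$.
\end{lem}

We have $d[X;U_L]=H(X\bmod L)+\frac12(\dim L-H(X))$ and $H(X)\le H(X\bmod L)+\dim L$. So there is $c_0=c_0(p)$ for which this subspace satisfies
\begin{equation}\label{eq:pfr}
H(X\bmod L)\le c_0\,d[X;Y],\qquad \dim L\le H(X)+c_0\,d[X;Y].
\end{equation}

\begin{lem}[{\cite[Appendix A]{GGMT1}}, after \cite{Tao}]\label{lem:bsg}
If $X,Y$ are jointly distributed and $\omega=X+Y$, then
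$$\E_\omega\,d[(X|\omega);(Y|\omega)]\le3I(X;Y)+2H(X+Y)-H(X)-H(Y).$$
\end{lem}

\subsection{Evasive sets}

Two facts will be used without comment. First, if $X$ takes values in a $\varphi$-evasive set $T\subseteq\F_p^N$ and the subspace $W_Y$ is determined by a random variable $Y$, then
$$H(X\mid X\bmod W_Y,\,Y)\le N\,\E\,\varphi(\dim W_Y/N).$$
Second, if $T$ is $(\rho,\eta)$-evasive, then so is every Cartesian power of $T$. To see this, expose the blocks of a vector in $v+W$ one at a time. Each block lies in a coset determined by the earlier ones, and the dimensions of these cosets add up to $\dim W$.

Write $H_p(\theta)=\theta\log_p(p-1)-\theta\log_p\theta-(1-\theta)\log_p(1-\theta)$.

\begin{lem}\label{lem:evasive}
Let $C_0\subseteq\F_p^N$ be a linear code in which every subcode with support of size at most $\sigma N$ has dimension at most $\eta N$. For $0<\theta\le1/2$, the set $T=\{c\in C_0:\wt(c)\le\theta\sigma N\}$ is $(H_p(\theta),\eta)$-evasive.
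\end{lem}

\begin{proof}
Let $X$ be uniform on a non-empty set $T\cap(v+W)$. We may assume $W\subseteq C_0$. Independently of $X$, choose coordinates $i_1,i_2,\ldots$, each uniformly from the support of the subcode of $W$ vanishing at the earlier ones. Stop when that subcode has dimension at most $\eta N$. This takes a fixed number $s\le\dim W$ of steps. Each $i_t$ is drawn from more than $\sigma N$ coordinates, so $\Pr[X_{i_t}\ne0]\le\theta$. Therefore
$$H(X)=H(X\mid i_1,\ldots,i_s)\le\sum_{t\le s}H(X_{i_t})+\eta N\le H_p(\theta)\dim W+\eta N.\qedhere$$
\end{proof}

\subsection{Spectra and erasures}

For $\nu$ prime to $p$, let $\mu_\nu\subseteq\Fb$ be the group of $\nu$-th roots of unity. A function $f:\mu_\nu\to\Fb$ has a unique expansion $f(y)=\sum_{b\in\Z_\nu}\hat f(b)y^b$, and its {\it spectrum} is $\{b:\hat f(b)\ne0\}$. If $K$ is a finite subfield and $\Sigma\subseteq\Z_\nu$ is invariant under multiplication by $|K|$, then the $K$-valued functions with spectrum in $\Sigma$ form a cyclic code of dimension $|\Sigma|$ over $K$. The same applies to products of groups of pairwise coprime orders, since these are cyclic.

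\begin{lem}\label{lem:erasure}
Fix $p$ and $0<r\le1/2$. There is a function $\eta_r(\lambda)$, tending to $0$ as $\lambda\to\infty$, with the following property. Let $\lambda\neq p$ be prime, let $S\subseteq\mu_\lambda$ have size at most $r\lambda/4$, and let $J$ contain each element of $\Z_\lambda$ independently with probability $r$. Then the functions $f$ supported on $S$ with $\hat f|_J=0$ form a space of expected dimension at most $\eta_r(\lambda)\lambda$.
\end{lem}

\begin{proof}
Put $e_a=(x^{-a})_{x\in S}$. The maps $a\mapsto a+1$ and $a\mapsto pa$ preserve linear dependence among these vectors. When $J$ has density $\theta$, let $\chi(\theta)$ be the probability that $e_0$ is outside the span of $\{e_a:a\in J\setminus\{0\}\}$. The expected rank of $(e_a)_{a\in J}$ has derivative $\lambda\chi(\theta)$ and equals $|S|$ at $\theta=1$. Since $\chi$ is non-increasing, the expected dimension in question is $\lambda\int_r^1\chi\le\lambda\chi(r)$. Also $\int_0^1\chi\le r/4$, so $\chi(r/2)\le1/2$.

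Choose $\theta\in[r/2,r]$ with $-\chi'(\theta)\le1/r$. By Russo's formula, $-\chi'(\theta)=\sum_{a\ne0}I_a$, where $I_a$ is the probability that $a$ is pivotal. The $I_a$ are constant on the orbits of $a\mapsto pa$, which have size $k\ge\log_p\lambda$. Hence $I_a\le1/(rk)$. Talagrand's inequality for monotone events \cite[Corollary 1.2]{Tal} states that $\sum_aI_a\ge c_r\chi(\theta)(1-\chi(\theta))\log(1/\max_aI_a)$ for some $c_r>0$. Thus, for $rk>1$,
$$\chi(r)/2\le\chi(\theta)(1-\chi(\theta))\le1/(rc_r\log(rk)).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:parity}}\label{sec:parity}

We will show that each direction of the array lowers the slope $\rho$ by $1/(24\ell_j)$. The first lemma finds a subspace whenever $Z$ is nearly independent of both $S$ and $S+Z$.

\begin{lem}\label{lem:robust}
There is $c_1=c_1(p)$ with the following property. Let $S,Z$ be jointly distributed in a finite $\F_p$-vector space, let $M\ge1$ be an integer, and put
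$$\iota=I(S;Z)+I(S+Z;Z),\qquad\tau=c_1\big(H(S)/M+2^M\iota\big).$$
Then there are a random variable $\Omega$, coupled with $Z$, and subspaces $L_\Omega$ such that
$$\E\dim L_\Omega\le2H(S)+\tau,\qquad H(Z\mid Z\bmod L_\Omega,\,\Omega)\ge H(Z)-\tau.$$
\end{lem}

\begin{proof}
Take a Markov chain $S_0,S_1,\ldots$ in which all pairs $(S_{2i},S_{2i+1})$ and $(S_{2i+2},S_{2i+1})$ have the law of $(S,S+Z)$. Put $Z_i=S_i-S_{i-1}$ and identify $Z$ with $Z_1$. By the Markov property, $I(Z_i;S_0,\ldots,S_{i-1})=I(Z_i;S_{i-1})\le\iota$. Consequently, for functions of disjoint groups of $Z_1,\ldots,Z_s$, the sum of the entropies exceeds the joint entropy by at most $s\iota$.

For even $t$, let $a_t=H(S_t-S_0)\in[0,2H(S)]$. Some $t\in\{2,4,8,\ldots,2^M\}$ satisfies $a_{2t}-a_t\le2H(S)/M$. Set
$$U=S_t-S_0,\qquad U'=S_{2t}-S_t,\qquad\sigma=2H(S)/M+2^{M+1}\iota.$$
The variables $U,U'$ have the same law, and $I(U;U')\le2t\iota$. By Lemma \ref{lem:bsg}, with $\omega=U+U'$, we have $\E\,d[(U|\omega);(U'|\omega)]\le3\sigma$. So \eqref{eq:pfr} gives subspaces $L=L_\omega$ with
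$$H(U\bmod L\mid\omega)\le3c_0\sigma,\qquad\E\dim L\le2H(S)+3c_0\sigma.$$
Let $V=Z_2+\cdots+Z_t$ and $\Omega=(\omega,V)$. As $U=Z+V$, we get $H(Z\bmod L\mid\Omega)\le3c_0\sigma$. On the other hand,
$$H(Z\mid\Omega)=H(Z,U'\mid V)-H(U+U'\mid V)\ge H(Z)+a_t-2t\iota-a_{2t}\ge H(Z)-\sigma.$$
Subtracting proves the lemma with $c_1=2(3c_0+1)$.
\end{proof}

Now let $W$ be a subspace of $(\F_p^N)^\ell$. For $F\subseteq\{1,\ldots,\ell\}$, let $W_F\subseteq(\F_p^N)^F$ consist of the words of $W$ vanishing outside $F$, and put $d(F)=\dim W_F$. Suppose that $T$ is $(\rho,\eta)$-evasive, that $X$ takes values in $T^\ell$, and that $Y$ is any further random variable. Define the {\it deficit}
\begin{equation}\label{eq:deficit}
D(F)=\rho\,d(F)+\eta N|F|-H(X_F\mid X_F\bmod W_F,\,Y)\ge0.
\end{equation}
The next lemma says that the deficit grows when two nearly independent groups of blocks are linked by $W$.

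\begin{lem}\label{lem:merge}
For every $\rho_0>0$ there is $c_2=c_2(p,\rho_0)$ such that the following holds when $\rho_0\le\rho\le1/6$. Let $A,E$ be disjoint and put $\kappa=d(A\cup E)-d(A)-d(E)$. Then $D(A\cup E)\ge D(A)$, and
$$\rho\big(\kappa-6D(A)\big)\le c_2\big(D(A\cup E)-D(A)+I(X_A;X_E\mid Y)\big).$$
\end{lem}

\begin{proof}
Both inequalities can be averaged over the values of $Y$, so assume that $Y$ is constant. Let $P_A,P_E$ be the projections of $W_{A\cup E}$ to $A$ and $E$. There are a space $K$ of dimension $\kappa$ and linear surjections $\psi_A:P_A\to K$ and $\psi_E:P_E\to K$, with kernels $W_A$ and $W_E$, such that
$$W_{A\cup E}=\{(x,x')\in P_A\times P_E:\psi_A(x)+\psi_E(x')=0\}.$$
Extend both maps linearly to the ambient spaces. Put $S=\psi_A(X_A)$, $Z=\psi_E(X_E)$ and $\Theta=(X_A\bmod P_A,\,X_E\bmod P_E)$. Knowing $X_{A\cup E}\bmod W_{A\cup E}$ is the same as knowing $(\Theta,S+Z)$. Together with $X_E$, this determines $X_A\bmod W_A$. Hence
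$$H(X_A,X_E\mid\Theta,S+Z)\le H(X_E\mid\Theta)-I(S+Z;Z\mid\Theta)+H(X_A\mid X_A\bmod W_A).$$
By evasiveness, $\Delta_0:=\rho(d(E)+\kappa)+\eta N|E|-H(X_E\mid\Theta)\ge0$. It follows that
\begin{equation}\label{eq:Delta}
\Delta:=D(A\cup E)-D(A)\ge\Delta_0+I(S+Z;Z\mid\Theta)\ge0.
\end{equation}
Write $\iota=I(X_A;X_E)$. The chain rule gives $I(S;Z\mid\Theta)\le\iota$. Also,
\begin{equation}\label{eq:HS}
H(S\mid\Theta)\le H(X_A\mid X_A\bmod P_A)-H(X_A\mid X_A\bmod W_A)\le\rho\kappa+D(A).
\end{equation}

Apply Lemma \ref{lem:robust}, with $M=\lceil2c_1/\rho_0\rceil$, conditionally on each value of $\Theta$. Include $\Theta$ in the resulting variable $\Omega$, and generate $\Omega$ from $(\Theta,Z)$ and fresh randomness. On averaging, the conclusions of that lemma hold with $H(S\mid\Theta)$, $H(Z\mid\Theta)$ and
$$\tau=c_1\big(H(S\mid\Theta)/M+2^M(\iota+\Delta)\big).$$
The space $L'_\Omega=\{x\in P_E:\psi_E(x)\in L_\Omega\}$ has dimension $d(E)+\dim L_\Omega$, and
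$$H(X_E\mid X_E\bmod L'_\Omega,\,\Omega)=H(Z\mid Z\bmod L_\Omega,\,\Omega)+H(X_E\mid Z,\Theta)\ge H(X_E\mid\Theta)-\tau.$$
By evasiveness, the left side is at most $\rho\big(d(E)+2H(S\mid\Theta)+\tau\big)+\eta N|E|$. Using \eqref{eq:Delta}, \eqref{eq:HS} and the choice of $M$, we obtain
$$\rho\kappa\le\Delta_0+2\tau+2\rho H(S\mid\Theta)\le3\rho\big(\rho\kappa+D(A)\big)+(1+2^{M+1}c_1)(\iota+\Delta).$$
Since $3\rho\le1/2$, we may take $c_2=2(1+2^{M+1}c_1)$.
\end{proof}

A subspace $W$ may satisfy the parity check trivially, for instance by repeating blocks. The square root in the next lemma pays for that possibility.

\begin{lem}\label{lem:level}
For every $\beta\in(0,1)$ there is $\ell_0$ such that the following holds for $\ell\ge\ell_0$. If $T\subseteq\F_p^N$ is $\varphi$-evasive, where $\varphi(x)=\rho x+\beta\sqrt x+\eta$ and $0\le\rho\le1/8$, then
$$T'=\{(v_1,\ldots,v_\ell)\in T^\ell:v_1+\cdots+v_\ell=0\}$$
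is $\big(\varphi(x)-x/(24\ell)\big)$-evasive.
\end{lem}

\begin{proof}
Let $X$ be uniform on a non-empty set $T'\cap(v+W)$. For large $\ell$ the new function is increasing, so we may assume that all words of $W$ have block sum zero. Put $x=\dim W/(N\ell)$; we may assume $x>0$. We must show that
\begin{equation}\label{eq:goal}
H(X)\le N\ell\varphi(x)-Nx/24.
\end{equation}
Order the blocks uniformly at random, and let $F_i$ be the set of the first $i$ blocks. Put $r_i=\E[d(F_i)-d(F_{i-1})]/N$. Then $0=r_1\le r_2\le\cdots\le r_\ell$ and $\sum_ir_i=\ell x$. Given the blocks outside $F_i$, the $i$-th block of $X$ lies in a coset of dimension $d(F_i)-d(F_{i-1})$. The chain rule and concavity therefore give
\begin{equation}\label{eq:concave}
H(X)\le N\sum_i\varphi(r_i)=N\ell\varphi(x)-\frac{\beta N}{2\sqrt x}\sum_i(\sqrt{r_i}-\sqrt x)^2.
\end{equation}
Let $e=\lceil1/\beta\rceil$. If $\sqrt x\le12\beta$, the term $i=1$ in \eqref{eq:concave} proves \eqref{eq:goal}. If $r_e\le x/2$, the first $e$ terms prove it, as $(1-2^{-1/2})^2>1/12$. From now on assume that $\sqrt x>12\beta$ and $r_e>x/2$.

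Let $\rho'y+\eta'$ be the tangent to $\varphi(y)$ at $y=x$. Then $T$ is $(\rho',\eta')$-evasive, and $\rho'=\rho+\beta/(2\sqrt x)$ lies in $[\beta/2,1/6]$. Put
$$c_2=c_2(p,\beta/2),\qquad u=\lceil c_2/\beta\rceil,\qquad s=(u+1)e,\qquad A_i=F_{ie},\qquad E_i=A_{i+1}\setminus A_i.$$
For $1\le i\le u$, the number $\kappa_i=d(A_{i+1})-d(A_i)-d(E_i)$ satisfies
$$\E\,\kappa_i=N\sum_{j=1}^e(r_{ie+j}-r_j)\ge Nr_e\ge Nx/2.$$

We next make these groups nearly independent. Let $b_t\in[0,N]$ be the expected entropy of a random block of $X$ given $t$ other random blocks. This sequence is non-increasing, so some $t\le\ell-s$ has $b_t-b_{t+s-1}\le N/\lfloor\ell/s\rfloor$. Let $Y$ consist of the last $t$ blocks of $X$, which lie outside $F_s$. For $1\le i\le u$,
$$\E\,I(X_{A_i};X_{E_i}\mid Y)\le e(b_t-b_{t+s-1})\le\frac{\beta Nx}{16c_2}.$$
The last inequality holds once $\ell_0$ is large in terms of $\beta$ and $p$, because $x>144\beta^2$.

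Define $D$ by \eqref{eq:deficit} with $\rho',\eta'$ and this $Y$, and put $D_i=\E\,D(A_i)$. We claim that $D_{u+1}\ge Nx/24$. Otherwise $D_i<Nx/24$ for all $i\le u$, and Lemma \ref{lem:merge}, averaged over the ordering, gives
$$\frac{\beta Nx}8\le c_2(D_{i+1}-D_i)+\frac{\beta Nx}{16}.$$
Summing over $i\le u$ yields $D_{u+1}\ge Nx/16$, a contradiction.

Finally let $F=F_s=A_{u+1}$. The blocks outside $F$ lie in a coset of dimension $\dim W-d(F)$, and they determine both $Y$ and $X_F\bmod W_F$. Hence
$$H(X)=H(X_{F^c})+H(X_F\mid X_{F^c})\le\rho'\dim W+\eta'N\ell-D(F)=N\ell\varphi(x)-D(F).$$
Taking expectations proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
The set $T$ is $(\rho x+\beta\sqrt x+\eta)$-evasive. Apply Lemma \ref{lem:level} in the directions $1,2,\ldots$ until the coefficient of $x$ is no longer positive, which happens at some step $j\le m$. The admissible arrays of shape $\ell_1\times\cdots\times\ell_j$ then form a $(\beta\sqrt x+\eta)$-evasive set, so there are at most $p^{(\beta+\eta)N\ell_1\cdots\ell_j}$ of them. A full array consists of $\ell_{j+1}\cdots\ell_m$ such arrays.
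\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Subcodes of small support}

Let $\|\cdot\|$ denote distance to the nearest integer. For $\nu$ prime to $p$, define
$$\Gamma_\nu(g,s)=\{f:\mu_\nu\to\Fb\ :\ \hat f(b)=0\text{ whenever }\|p^{-s}b/\nu\|<g\},$$
where $p^{-s}$ is taken modulo $\nu$. This is a Reed--Solomon code, and $\Gamma_\nu(g,s)=\{f^{p^s}:f\in\Gamma_\nu(g,0)\}$. If $g\nu\ge1$, its non-zero words have weight greater than $g\nu$ by the BCH bound.

\begin{lem}\label{lem:rank}
Let $0<g\le1/8$, put $\alpha=g^2/32$, and let $w$ be an integer with $p^{-w}\le g/8$. Let $\lambda\ne p$ be prime. For $a\in\Z_\lambda^*$, let $s_a\ge0$ be integers with $p^{s_a+w}\le\nu$, any two of which differ by at least $w$. If $S\subseteq\mu_\lambda\times\mu_\nu$ has size at most $\alpha\lambda\nu$, then the functions
$$\sum_{a\in\Z_\lambda^*}x^af_a(y),\qquad f_a\in\Gamma_\nu(g,s_a),$$
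that are supported on $S$ form a space of dimension at most $\eta_{g/2}(\lambda)\lambda\nu$.
\end{lem}

\begin{proof}
Let $S_y=\{x:(x,y)\in S\}$, and call $y$ {\it heavy} if $|S_y|>g\lambda/8$. At most $g\nu/4$ points are heavy. Let $P$ be the monic polynomial with these points as simple roots, and replace each $f_a$ by $P^{p^{s_a}}f_a\in\Gamma_\nu(3g/4,s_a)$. This map is injective by the BCH bound. The new tuple lies in the space
$$U=\{(f_a)_a:(f_a(y))_a\in U_y\text{ for all }y\},$$
where $U_y$ consists of the vectors $\big(P(y)^{p^{s_a}}\hat f(a)\big)_{a\ne0}$ with $f$ supported on $S_y$ and $\hat f(0)=0$. Note that $U_y=0$ for heavy $y$.

For $B\subseteq\Z_\lambda^*\times\Z_\nu$, let $\operatorname{rk}B$ be the rank on $U$ of the functionals $\hat f_a(b)$ with $(a,b)\in B$. Since $U$ is closed under multiplication by $y$, this rank is unchanged when $B$ is translated in the second coordinate. It suffices to bound $\dim U-\operatorname{rk}B_0$, where
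$$B_0=\{(a,b):\|p^{-s_a}b/\nu\|<3g/4\}.$$

Choose $d_a\in\{0,\ldots,p^w-1\}$ independently and uniformly, and let
$$B=\{(a,b):\|p^{-s_a}b/\nu-d_ap^{-w}\|\le g/2\}.$$
This set always lies in a translate of $B_0$. Indeed, put $s=\max_as_a$ and $\xi=\sum_ad_ap^{s_a-s-w}$. The $d_a$ occupy disjoint blocks of digits of $\xi$. Hence $b_0=p^s\lceil\xi\nu\rceil$ satisfies $\|p^{-s_a}b_0/\nu-d_ap^{-w}\|<2p^{-w}\le g/4$ for every $a$, and $B\subseteq B_0+(0,b_0)$. Thus $\operatorname{rk}B_0\ge\operatorname{rk}B$.

The rows $B\cap(\{a\}\times\Z_\nu)$ are independent, and each $(a,b)$ lies in $B$ with probability at least $g-p^{-w}\ge g/2$. Fix all rows but one, and choose a basis of the remaining full row modulo them. In expectation $B$ contains at least a $g/2$ fraction of this basis. So the expected rank does not increase if this row is instead taken whole with probability $g/2$ and omitted otherwise. Doing so for each row gives
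$$\operatorname{rk}B_0\ge\E\operatorname{rk}(J\times\Z_\nu),$$
where $J$ contains each $a$ independently with probability $g/2$. Finally,
$$\dim U-\operatorname{rk}(J\times\Z_\nu)=\sum_y\dim\{v\in U_y:v|_J=0\},$$
and each term has expectation at most $\eta_{g/2}(\lambda)\lambda$ by Lemma \ref{lem:erasure}.
\end{proof}

\subsection{The construction}

We may assume $q=p$. Indeed, if $q=p^s$, then a light word of $C\otimes\F_q$ is an $s$-tuple of light words of $C$, so $\mathcal L(C\otimes\F_q,\delta)\le\mathcal L(C,\delta)^s$. Put $\ee=(1-R)/5$.

\paragraph{Constants depending only on $p$ and $\ee$} Write $\{\cdot\}$ for the fractional part. Choose $i_0$ so that
$$\Lambda=\big\{(\xi,\zeta)\in(\mathbb R/\Z)^2:\|p^i\xi\|>3/8\text{ and }\{p^i\zeta\}<1/8\text{ for some }0\le i\le i_0\big\}$$
has measure greater than $1-\ee$. This is possible because disjoint blocks of base-$p$ digits are independent. Choose $0<g\le p^{-i_0}/8$ so small that $2ge<\ee$, where $w=\lceil\log_p(8/g)\rceil$ and $e=2w+1$. Choose $\theta\in(0,1/2]$ with $\rho:=H_p(\theta)\le\min\{1/8,\ee/25\}$. Set
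$$\alpha=g^2/32,\qquad\delta=\theta\alpha^2/2.$$
Given $\gamma\in(0,1)$, we will construct arbitrarily long cyclic codes of rate at least $R$ with $\mathcal L(C,\delta)\le p^{\gamma n}$. This implies the theorem.

\paragraph{The length} Put $\beta=\gamma/4$. Choose distinct primes $\ell_1,\ldots,\ell_m$, all larger than $p$ and $\ell_0(\beta)$, with $24\rho\le\sum_j1/\ell_j\le25\rho$. Let $h=\ell_1\cdots\ell_m$, so that $|\Z_h^*|\ge(1-\ee)h$. By inclusion--exclusion, an arc of length $x$ contains $x|\Z_h^*|+O(2^m)$ of the fractions $b/h$ with $b\in\Z_h^*$. Since $\Lambda$ is a finite union of rectangles, we may take the $\ell_j$ so large that, for all large $n_2$, the set
$$\Sigma_2=\{(b,b')\in\Z_{n_2}\times\Z_h^*:(b/n_2,\,b'/h)\in\Lambda\}$$
has at least $(1-\ee)n_2|\Z_h^*|$ elements.

By Zsigmondy's theorem \cite{Zs}, every integer greater than $6$ is the order of $p$ modulo some prime. So there is a prime $\lambda_2>\max\{h,1/\ee\}$ such that $\eta_{g/2}(\lambda_2)\le\gamma/4$ and $\mu_h\subseteq\F_p(\mu_{\lambda_2})$.

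Now let $\lambda_1$ be a prime modulo which $p$ is a primitive root, sufficiently large in terms of all previous choices. Define
$$k=\lambda_1-1,\qquad K_1=\F_p(\mu_{\lambda_1})=\F_{p^k},\qquad K_2=K_1(\mu_{\lambda_2}),\qquad k'=[K_2:K_1],\qquad Q=p^{kk'}.$$
Let $n_2=Q+1$, and let $n_1$ be the largest divisor of $p^{ke}-1$ prime to $2\lambda_1\lambda_2h$. The $\lambda_1$-part of $p^{ke}-1$ equals that of $p^k-1$, so it divides $p^{k/2}+1$. The part at each prime dividing $2\lambda_2h$ is $O(k)$. Therefore
\begin{equation}\label{eq:n1}
n_1\ge p^{k(e-1)}=p^{2kw}.
\end{equation}

The numbers $\lambda_1,n_1,\lambda_2,n_2,h$ are pairwise coprime. Indeed, $\lambda_1,\lambda_2,h$ are odd divisors of $Q-1$. Also, $p^k$ has odd order modulo each prime dividing $n_1$, so no such prime divides $(p^k)^{k'}+1$. The coordinates of the code will be the points $(x_1,y_1,x_2,y_2,z)$ of the cyclic group
$$\mu_{\lambda_1}\times\mu_{n_1}\times\mu_{\lambda_2}\times\mu_{n_2}\times\mu_h.$$
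Put $N=\lambda_1n_1\lambda_2n_2$ and $n=Nh$.

\paragraph{The code} Let $r_0,r_1,\ldots$ represent the cosets of $\langle p^k\rangle$ in $\Z_{\lambda_2}^*$. For $a=r_ip^{kj}$ with $0\le j<k'$, put $s_a=wi+kj$. Since $k\ge w\lambda_2$, these integers differ pairwise by at least $w$, and $p^{s_a+w}\le n_2$. Define
\begin{align*}
\Sigma_1&=\{b\in\Z_{n_1}:\|p^{kj}b/n_1\|\ge g\text{ for all }j\ge0\},\\
\Sigma_3&=\{(a,\,p^{s_a}b,\,p^{s_a}b'):a\in\Z_{\lambda_2}^*,\ (b,b')\in\Sigma_2\}.
\end{align*}
Only $e$ distinct conditions define $\Sigma_1$, so $|\Sigma_1|\ge n_1-e(2gn_1+1)\ge(1-\ee)n_1$. Multiplication by $Q$ sends $(b,b')$ to $(-b,b')$ and preserves $\Sigma_2$. Hence both $\Sigma_1$ and $\Sigma_3$ are invariant under multiplication by $p^k$. With $\Tr$ the trace from $K_1$ to $\F_p$, let
$$C=\big\{\Tr\big(x_1F(y_1,x_2,y_2,z)\big):F\text{ is $K_1$-valued with spectrum in }\Sigma_1\times\Sigma_3\big\}.$$
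This is a linear cyclic code over $\F_p$. A codeword determines $F$, because $\mu_{\lambda_1}$ spans $K_1$. So
$$\dim C=k\,|\Sigma_1|\,(\lambda_2-1)\,|\Sigma_2|\ge(1-\ee)^5n\ge Rn.$$

\subsection{Slicing along curves}

Let $C_0\subseteq\F_p^N$ be the linear code of all functions $\Tr(x_1G(y_1,x_2,y_2))$, where $G$ is $K_1$-valued and
\begin{itemize}
\item[(a)] for all $x_2,y_2$, the function $G(\cdot,x_2,y_2)$ has spectrum in $\Sigma_1$;
\item[(b)] for all $y_1$, we have $G(y_1,x_2,y_2)=\sum_{a\in\Z_{\lambda_2}^*}x_2^af_a(y_2)$ for some $f_a\in\Gamma_{n_2}(g,s_a)$.
\end{itemize}

\begin{claim}\label{cl:support}
Every subcode of $C_0$ with support of size at most $\alpha^2N$ has dimension at most $\gamma N/2$.
\end{claim}

\begin{proof}
Call $(x_2,y_2)$ {\it dense} if the support contains more than an $\alpha$ fraction of the fibre $\mu_{\lambda_1}\times\mu_{n_1}$ above it. At most $\alpha\lambda_2n_2$ points are dense.

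On any fibre, a codeword equals $\sum_{0\le j<k}x_1^{p^j}G^{p^j}$, and the exponents $p^j$ run through $\Z_{\lambda_1}^*$. By (a),
$$G^{p^j}\in\Gamma_{n_1}\big(g,\ j+2k\,(j\bmod w)\big).$$
The integers $j+2k(j\bmod w)$ differ pairwise by at least $w$ and are at most $2kw-w$. In view of \eqref{eq:n1}, Lemma \ref{lem:rank} applies to every fibre that is not dense. So the words of the subcode that vanish on all such fibres form a subspace of codimension at most $\eta_{g/2}(\lambda_1)N\le\gamma N/4$.

For a word in this subspace, each $G(y_1,\cdot,\cdot)$ is supported on the dense points. By (b) and Lemma \ref{lem:rank}, it lies in a $K_1$-space of dimension at most $\gamma\lambda_2n_2/4$. Hence the subspace has $\F_p$-dimension at most $kn_1\gamma\lambda_2n_2/4\le\gamma N/4$.
\end{proof}

For $v\in\F_{Q^2}\setminus\mu_{n_2}$ and $y\in\mu_{n_2}$ we have $y+v\ne0$. Define
$$\tau_v(y)=(y+v)^{(Q^2-1)/h}=\big((y+v)(y^{-1}+v^Q)\big)^{(Q-1)/h}\in\mu_h.$$
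For $c\in C$ and $t\in\mu_h$, let $c_{v,t}\in\F_p^N$ be the {\it slice} of $c$ obtained by substituting $z=t\,\tau_v(y_2)$. For fixed $v$, the $h$ slices partition the coordinates.

\begin{claim}\label{cl:slices}
Every slice lies in $C_0$. For fixed $c$ and $v$, the array $(c_{v,t})$, indexed by $t\in\mu_h=\mu_{\ell_1}\times\cdots\times\mu_{\ell_m}$, sums to zero along every axis-parallel line.
\end{claim}

\begin{proof}
Each exponent of $z$ occurring in $F$ is prime to $h$. So $F$ sums to zero as $z$ runs over a coset of $\mu_{\ell_j}$, which proves the second assertion.

Property (a) is clear. For (b), it suffices to show that $y^b\tau_v(y)^{b'}\in\Gamma_{n_2}(g,0)$ when $(b,b')\in\Sigma_2$ and $0\le b'<h$. Let $i\le i_0$ witness that $(b/n_2,b'/h)\in\Lambda$, and put $B=b'(Q-1)/h$. By Lucas' theorem, the exponents in
$$y^b(y+v)^B(y^{-1}+v^Q)^B$$
have the form $b+B'-B''$, where each base-$p$ digit of $B'$ and of $B''$ is at most the corresponding digit of $B$. The expansion of $b'/h=B/(Q-1)$ repeats the digits of $B/Q$ periodically. Hence
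$$\{p^iB'/Q\},\ \{p^iB''/Q\}\le\{p^iB/Q\}\le\{p^ib'/h\}<1/8.$$
It follows that $\|p^i(B'-B'')/n_2\|\le1/8+p^i/Q\le1/4$. Therefore $\|p^i(b+B'-B'')/n_2\|>1/8$, and so $\|(b+B'-B'')/n_2\|>p^{-i}/8\ge g$.
\end{proof}

\begin{claim}\label{cl:light}
If $c\in C$ and $\wt(c)\le\delta n$, then for some $v$ all $h$ slices $c_{v,t}$ have weight at most $2\delta N$.
\end{claim}

\begin{proof}
Choose $v$ and $t$ independently and uniformly. For $y\ne y'$, the map $v\mapsto(y+v)/(y'+v)$ is injective. So $\tau_v(y)/\tau_v(y')$ takes each value with probability at most
$$\frac{Q^2-1}{h(Q^2-Q-1)}\le\frac{1+2/Q}h.$$
Thus $t\tau_v(y)$ is uniform on $\mu_h$, and the pair $(t\tau_v(y),t\tau_v(y'))$ takes each value with probability at most $(1+2/Q)/h^2$.

Let $\omega(y_2,z)\in[0,1]$ be the fraction of non-zero coordinates of $c$ above $(y_2,z)$. Then
$$\frac{\wt(c_{v,t})}N=\frac1{n_2}\sum_y\omega(y,t\tau_v(y))$$
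has mean at most $\delta$ and variance at most $2/Q+1/n_2\le3/Q$. By Chebyshev's inequality, it exceeds $2\delta$ with probability at most $3/(Q\delta^2)$, which is less than $1/h$ for large $\lambda_1$. If every $v$ had a slice of weight above $2\delta N$, this probability would be at least $1/h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be the set of words of $C_0$ of weight at most $2\delta N=\theta\alpha^2N$. By Claim \ref{cl:support} and Lemma \ref{lem:evasive}, $T$ is $(\rho,\gamma/2)$-evasive. By Claims \ref{cl:slices} and \ref{cl:light}, every word of $C$ of weight at most $\delta n$ is determined by an element $v\in\F_{Q^2}$ and an $\ell_1\times\cdots\times\ell_m$ array with entries in $T$ and zero line sums. Theorem \ref{thm:parity} now gives
$$\mathcal L(C,\delta)\le Q^2p^{(\beta+\gamma/2)n}\le n^2p^{3\gamma n/4}\le p^{\gamma n}.$$
Since $p$ is an Artin prime, $\lambda_1$, and hence $n$, can be taken arbitrarily large.
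\end{proof}

\section{Conclusions}\label{sec:con}

We have constructed linear cyclic codes of any rate below $1$ that become asymptotically good after $o(n)$ further parity checks. This falls short of deciding whether linear cyclic codes are themselves asymptotically good. Both Lemma \ref{lem:rank} and Theorem \ref{thm:parity} lose a term $o(n)$, so they cannot rule out an individual light codeword. That term also decays very slowly, and our $\delta$ is far below the GV distance.

\begin{qu}
Can the bound $q^{o(n)}$ in Theorem \ref{thm:main} be lowered to $q^{n^{1-c}}$ for some $c>0$, and ultimately to $1$?
\end{qu}

\begin{qu}
Does Theorem \ref{thm:main} hold for every $\delta$ below the GV distance at rate $R$?
\end{qu}

\end{document}
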